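\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{OP}{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DE}{\mathrm{DE}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\La}{\Lambda}

\title[Optimal regularity for lattice based harmonic maps]{Optimal regularity for lattice based harmonic maps and for the spin-$O(N)$ model with arbitrary boundary conditions}
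\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garban and de Montgolfier proved that energy minimizing maps from a box of $\Z^2$ to $\Sp^{N-1}$, $N\ge3$, are H\"older continuous in the bulk, uniformly in the boundary condition. We show that they are uniformly Lipschitz, and that the same holds on $\Z^d$ if and only if $d<\min(N,7)$. These are exactly the dimensions in which all global minimizers are constant. For $N\ge 3$ and every $d$, we bound the gradient in $L^p$ for $p<\min(N,7)$.

The estimates extend to all temperatures. When $d<\min(N,7)$, a gradient of the spin-$O(N)$ model at distance $R$ from an arbitrary boundary condition is $O(R^{-1}+\beta^{-1/2})$, with Gaussian tails. Both terms are optimal.

For $N=2$, we answer a question of the same authors: their bound $n^{d-2}\log^2 n$ on the bulk energy is sharp.
\end{abstract}

\maketitle
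\tableofcontents

\section{Introduction}

Energy minimizing maps from a domain of $\R^d$ to the sphere $\Sp^{N-1}$ are smooth when $d=2$ \cite{Mo}, but may be singular in higher dimensions. For $N\ge3$, the works of Schoen and Uhlenbeck \cite{SU1,SU2}, Lin and Wang \cite{LW} and, very recently, Li \cite{Li} show that singularities first appear in dimension
\[
d_N:=\min(N,7).
\]
Garban and de Montgolfier \cite{GM} began a corresponding theory on $\Z^d$, asking for estimates which hold for every boundary condition. We determine the optimal form of such estimates and the dimensions in which they hold.

Let $\La_r:=\Z^d\cap[-r,r]^d$. For a finite set $\La\subset\Z^d$, let $\p\La$ be the set of its points which have a neighbour outside $\La$, let $\La^\circ:=\La\setminus\p\La$, and put
\[
\DE_\La(\sigma):=\frac12\sum_{e\subset\La}|\nabla_e\sigma|^2 .
\]
The sum is over unoriented edges, and $|\nabla_e\sigma|=|\sigma(x)-\sigma(y)|$ for $e=\{x,y\}$.

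\begin{definition}[Lattice based harmonic maps, \cite{GM}]
A map $\sigma:\La\to\Sp^{N-1}$ is a harmonic map in $\La$ if it minimizes $\DE_\La$ among the $\Sp^{N-1}$-valued maps which agree with it on $\p\La$. A global harmonic map is a map on $\Z^d$ which is a harmonic map in every finite set.
\end{definition}

The main result of \cite[Theorem 1.2]{GM} is a H\"older estimate, with some exponent $\alpha(N)>0$, for $d=2$ and $N\ge3$. Our first theorem gives the exponent $1$ in all dimensions below $d_N$.

\begin{theorem}\label{th.Lip}
Let $2\le d<d_N$. There is $C=C(d,N)$ such that for all $n\ge1$, every harmonic map $\sigma$ in $\La_n$ and all $x,y\in\La_n^\circ$,
\begin{equation}\label{e.Lip}
|\sigma(x)-\sigma(y)|\le C\,\frac{\dist(x,y)}{\dist(x,\p\La_n)\wedge\dist(y,\p\La_n)} .
\end{equation}
\end{theorem}

For $d=2$, a remark in \cite{GM} already suggests upgrading the H\"older bound by Schauder-type estimates. For $d\ge3$ we know of no earlier modulus of continuity. In the remaining dimensions there is no such modulus at all.

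\begin{proposition}\label{pr.Ex}
If $N\ge2$ and $d\ge d_N$, there is a non-constant global harmonic map $\Z^d\to\Sp^{N-1}$.
\end{proposition}

The case $N=2$ is due to \cite[Proposition 1.4]{GM}. We treat $N\ge3$ in Section \ref{s.Ex}. Letting $n\to\infty$ in \eqref{e.Lip}, we obtain a complete Liouville theorem.

\begin{corollary}
Let $d,N\ge2$. All global harmonic maps $\Z^d\to\Sp^{N-1}$ are constant if and only if $d<\min(N,7)$.
\end{corollary}

Our second theorem holds in every dimension. The case $p=2$ is the energy bound of \cite[Theorem 1.5]{GM}.

\begin{theorem}\label{th.Lp}
Let $d\ge2$, $N\ge3$ and $0<p<d_N$. There is $C=C(d,N,p)$ such that every harmonic map in $\La_n$, $n\ge2$, satisfies
\[
\sum_{e\subset\La_{n/2}}|\nabla_e\sigma|^p\le C\,n^{d-p}.
\]
If $d\ge d_N$, this fails for $p=d_N$.
\end{theorem}

For $N=2$, the bound of \cite{GM} is $\DE_{\La_{n/2}}(\sigma)\le Cn^{d-2}\log^2n$, while the examples there have a single logarithm. Open Problem 1 of \cite{GM} asks for the true order. It is given by the upper bound.

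\begin{proposition}\label{pr.XY}
There is $c>0$ such that for all $d,n\ge2$ and $|k|\le c\,n^{-1}\log n$, the map $x\mapsto e^{\mathrm ikx_1}\in\Sp^1$ is a harmonic map in $\La_n$. Hence the largest possible value of $\DE_{\La_{n/2}}$ for an $\Sp^1$-valued harmonic map in $\La_n$ is of order $n^{d-2}\log^2n$.
\end{proposition}

Our third theorem concerns positive temperatures.

\begin{definition}[Spin-$O(N)$ model]
For $\beta>0$ and $\bar\sigma\in(\Sp^{N-1})^{\p\La_n}$, let $\Pb^{\bar\sigma}_{\La_n,\beta}$ be the law on configurations equal to $\bar\sigma$ on $\p\La_n$ whose density, with respect to independent uniform spins on $\La_n^\circ$, is proportional to $\exp(-\beta\,\DE_{\La_n}(\sigma))$.
\end{definition}

\begin{theorem}\label{th.T}
The following bounds hold for all $n\ge2$, $\beta>0$ and $\bar\sigma$.
\begin{enumerate}
\item[(i)] If $2\le d<d_N$, then for $x\in\La_n^\circ$, $y\sim x$ and $t>0$,
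\[
\Pb^{\bar\sigma}_{\La_n,\beta}\Big[\,|\sigma(x)-\sigma(y)|>\frac{C}{\dist(x,\p\La_n)}+\frac t{\sqrt\beta}\,\Big]\le Ce^{-ct^2}.
\]
\item[(ii)] If $d\ge2$, $N\ge3$ and $0<p<d_N$, then
\[
\frac1{n^d}\sum_{e\subset\La_{n/2}}\E^{\bar\sigma}_{\La_n,\beta}\big[|\nabla_e\sigma|^p\big]\le C\Big(\frac1n+\frac1{\sqrt\beta}\Big)^p .
\]
\end{enumerate}
The constants $c,C>0$ depend only on $d$, $N$ and, in (ii), on $p$.
\end{theorem}

A union bound and the DLR equations give the following consequence.

\begin{corollary}\label{c.T}
Let $2\le d<d_N$. If $0<\delta<1$ and $L\ge C/\delta$, then for all $\beta$ and $\bar\sigma$,
\[
\Pb^{\bar\sigma}_{\La_L,\beta}\big[\exists\, e\subset\La_{L/4}:\ |\nabla_e\sigma|>\delta\big]\le CL^de^{-c\beta\delta^2}.
\]
Every infinite volume Gibbs measure $\mu$ satisfies $\mu[\,|\nabla_e\sigma|>t/\sqrt\beta\,]\le Ce^{-ct^2}$ at every edge $e$.
\end{corollary}

\begin{remark}
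The conclusion of \cite[Theorem 1.8]{GM} thus holds with $L\asymp\delta^{-1}$ and $\beta\ge C\delta^{-2}\log(2/\delta)$. The quantitative version in \cite[Proposition 3.4]{GM} requires $d=2$, $L\ge\delta^{-\kappa}$ with an unspecified $\kappa$, and $\beta\ge CL^2\delta^{-2}\log(1/\delta)$. Neither term in Theorem \ref{th.T}(i) can be reduced; see Remark \ref{r.opt}.
\end{remark}

\begin{remark}
For periodic boundary conditions, gradient bounds follow from reflection positivity \cite{FILS}, which is not available here. For $d=2$ and $N\ge3$, exponential decay of correlations was recently obtained by OpenAI and by Ding, Huang and Yang; see \cite{DHY}. The statements in \cite{DHY} concern free or constant boundary conditions, and we do not use them.
\end{remark}

\noindent\textbf{Method and earlier ideas.}
The continuum proof of $\eps$-regularity for $d\ge3$ rests on the monotonicity formula, which comes from dilations of the domain. We use instead the current $\sigma\wedge\nabla\sigma$, whose role in regularity theory goes back to H\'elein \cite{He} and Evans \cite{Ev}. Its lattice curl is quadratic in the gradient. Its divergence vanishes at zero temperature and is sub-Gaussian at positive temperature, for any boundary condition. Its averages therefore change by a summable amount from one scale to the next, so that no logarithm is lost.

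As in \cite{GM,GM2}, competitors are built with the random projection of Hardt, Kinderlehrer and Lin \cite{HKL}. Comparing a thermal configuration with the ground state in nested boxes is also an idea of \cite{GM}. Our compactness arguments follow the patterns of Luckhaus \cite{Lu} and of large-scale regularity in homogenization \cite{AL,AS}. Theorem \ref{th.Lp} is a lattice analogue of estimates of Cheeger and Naber \cite{CN}. The continuum regularity theorem is quoted as Theorem \ref{th.cont}. The preprint \cite{Li} is needed only for $7\le N\le10$; without it, our upper bounds hold for these $N$ with $6$ in place of $d_N$.

\medskip
\noindent\textbf{Notations.}
Radii are real numbers, $\La_r(x):=x+\La_r$, $Q_r:=(-r,r)^d$, and $\dist$ is the $\ell^\infty$ distance. On $\Z^d$ we write $\nabla_if(x)=f(x+e_i)-f(x)$, $\nabla_i^*f(x)=f(x-e_i)-f(x)$ and $\Delta=-\sum_i\nabla_i^*\nabla_i$. The $\ell^2$ pairing and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. The continuum gradient and Laplacian are $D$ and $\Delta_\R$. Configurations are extended arbitrarily to $\Z^d$. We measure the gradient at $x$ by
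\[
\Gamma(x):=\DE_{\La_1(x)}(\sigma)^{1/2},
\]
which is at most a constant $\Gamma_{\max}(d)$. Unless stated otherwise, $c$ and $C$ depend only on $d$ and $N$.

\section{Lipschitz regularity for harmonic maps $\sigma:\Z^d\to\Sp^{N-1}$}\label{s.Lip}

In this section $d\ge2$ and $N\ge3$. The arguments are deterministic, but we write them for almost minimizers so that they apply in Section \ref{s.T}. Subsection \ref{ss.DE} proves a Caccioppoli inequality, Subsection \ref{ss.lim} identifies scaling limits, and Subsection \ref{ss.eps} proves $\eps$-regularity. These are combined in Subsections \ref{ss.Lip} and \ref{ss.Lp}.

\subsection{Dirichlet energy of almost minimizers}\label{ss.DE}

For a configuration $\sigma$, define
\begin{gather*}
H(r):=\DE_{\La_r}(\sigma),\qquad g(r):=\big(r^{-d}H(r)\big)^{1/2},\\
X(r):=H(r)-\min\big\{\DE_{\La_r}(\tau):\ \tau\in(\Sp^{N-1})^{\La_r},\ \tau=\sigma\text{ on }\p\La_r\big\}.
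\end{gather*}

\begin{definition}
The configuration $\sigma$ is $(\eta,\xi)$-minimal in $\La_R$ if
\[
X(r)\le\eta H(r)+\xi^2r^d\qquad\text{for all }0\le r\le R.
\]
\end{definition}

It suffices to check this for integers $r\ge1$. Harmonic maps are $(0,0)$-minimal. Below, $\DE_{s,t}:=\DE_{\La_t}-\DE_{\La_s}$.

\begin{lemma}[Gluing]\label{l.glue}
There is $K=K(d,N)\ge1$ such that for all integers $0\le s<t$ and all $\sigma,\tau:\La_t\to\Sp^{N-1}$,
\[
H(t)\le X(t)+\DE_{\La_s}(\tau)+K\Big(\DE_{s,t}(\sigma)+\DE_{s,t}(\tau)+\frac1{(t-s)^2}\sum_{\La_t\setminus\La_s}|\sigma-\tau|^2\Big).
\]
\end{lemma}

\begin{proof}
Let $\zeta(x)=(|x|_\infty-s)_+/(t-s)$ and $\psi=\zeta\sigma+(1-\zeta)\tau$. If $e\subset\La_t$ is an edge with an endpoint $y\notin\La_s$, then
\[
|\nabla_e\psi|\le|\nabla_e\sigma|+|\nabla_e\tau|+\frac{|\sigma(y)-\tau(y)|}{t-s}.
\]
So $\DE_{s,t}(\psi)$ is at most $C$ times the bracket in the statement.

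We project $\psi$ to the sphere as in \cite{HKL}. For $a\in\R^N$ with $|a|\le\frac12$, let $f_a(z)=(z-a)/|z-a|$. Its restriction to $\Sp^{N-1}$ is a bijection of the sphere, whose inverse is Lipschitz uniformly in $a$. The map $\Pi_a=(f_a|_{\Sp^{N-1}})^{-1}\circ f_a$ fixes the sphere pointwise and satisfies
\[
|\Pi_a(z)-\Pi_a(z')|\le C\,|z-z'|/|z-a| .
\]
Since $N\ge3$, the integral $\int_{|a|\le1/2}|z-a|^{-2}da$ is bounded uniformly in $z$. Hence some $a$ outside the range of $\psi$ has $\DE_{s,t}(\Pi_a\circ\psi)\le C\,\DE_{s,t}(\psi)$. The map $\Pi_a\circ\psi$ equals $\tau$ on $\La_s$ and $\sigma$ on $\p\La_t$. Using it as a competitor in the definition of $X(t)$ gives the lemma.
\end{proof}

\begin{lemma}[Caccioppoli inequality]\label{l.Cacc}
If $\sigma$ is $(\frac12,\xi)$-minimal in $\La_R$, then for all $0\le r<R$ and $a\in\R^N$,
\[
H(r)\le\frac C{(R-r)^2}\sum_{\La_R}|\sigma-a|^2+C\xi^2R^d .
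\]
\end{lemma}

\begin{proof}
Let $a'$ be a point of the sphere nearest to $a$, so that $|\sigma-a'|\le2|\sigma-a|$. Put $A=\sum_{\La_R}|\sigma-a'|^2$ and $\lambda=1-\frac1{2K}$. We claim that for real $0\le s<t\le R$,
\[
H(s)\le\lambda H(t)+CA(t-s)^{-2}+\xi^2R^d .
\]
If $t-s\ge2$, apply Lemma \ref{l.glue} with $\tau\equiv a'$ and radii $\lfloor s\rfloor,\lfloor t\rfloor$, and solve for $H(s)$. If $t-s<2$, use $H(s)\le2dA$. Now fix $\mu\in(\sqrt\lambda,1)$ and iterate along $t_j=R-(R-r)\mu^j$. The resulting series $\sum_j\lambda^j\mu^{-2j}$ and $\sum_j\lambda^j$ converge.
\end{proof}

\subsection{Scaling limits}\label{ss.lim}

For a function $f$ on $\Z^d$, set $f^{[r]}(y):=f(\lfloor ry\rfloor)$, $y\in\R^d$. We use the following standard form of Rellich's theorem, obtained by multilinear interpolation and summation by parts.

\begin{itemize}
\item[(R)] Let $r_k\to\infty$, and suppose that $f_k^{[r_k]}$ and all the $r_k(\nabla_if_k)^{[r_k]}$ are bounded in $L^2_{\rm loc}(\Omega)$. Then, along a subsequence, $f_k^{[r_k]}$ converges in $L^2_{\rm loc}$ to some $f\in H^1_{\rm loc}(\Omega)$, and $r_k(\nabla_if_k)^{[r_k]}\rightharpoonup\p_if$ weakly in $L^2_{\rm loc}$.
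\end{itemize}

A map $u\in H^1_{\rm loc}(\Omega;\Sp^{N-1})$ is \emph{minimizing} if no compactly supported, sphere-valued modification lowers $\int|Du|^2$.

\begin{lemma}\label{l.lim}
Let $r_k\to\infty$ and $\eta_k\to0$, and let $\sigma_k$ be $(\eta_k,\eta_k/r_k)$-minimal in $\La_{r_k}$. Along a subsequence, $\sigma_k^{[r_k]}$ converges in $L^2_{\rm loc}(Q_1)$ to a minimizing map $u$.
\end{lemma}

\begin{proof}
Write $F_k(s)=r_k^{2-d}\DE_{\La_{sr_k}}(\sigma_k)$. By Lemma \ref{l.Cacc}, $\sup_kF_k(s)<\infty$ for each $s<1$. So (R) gives a sphere-valued limit $u$, and $\frac12\int_{Q_s}|Du|^2\le\liminf_k F_k(s)$.

Let $0<a<b<1$, and let $v\in H^1_{\rm loc}(Q_1;\Sp^{N-1})$ equal $u$ outside $Q_a$. Discretize it by $\tau_k^z(x)=v((x+z)/r_k)$, where $z\in[0,1)^d$. Integration over $z$ turns lattice sums into integrals, and the difference quotients of $v$ converge to $Dv$ in $L^2_{\rm loc}$. Hence, for $a\le s<t\le b$,
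\begin{align*}
\int r_k^{2-d}\,\DE_{\La_{sr_k}}(\tau_k^z)\,dz&\longrightarrow\frac12\int_{Q_s}|Dv|^2\qquad\text{(and likewise for $t$)},\\
\int r_k^{-d}\sum_{\La_{tr_k}\setminus\La_{sr_k}}|\sigma_k-\tau_k^z|^2\,dz&\longrightarrow\int_{Q_t\setminus Q_s}|u-v|^2=0 .
\end{align*}
Also $r_k^{2-d}X(tr_k)\le\eta_kF_k(b)+\eta_k^2\to0$. Apply Lemma \ref{l.glue} with radii $\lfloor sr_k\rfloor,\lfloor tr_k\rfloor$ and integrate over $z$. As $u=v$ outside $Q_a$, we get
\[
\frac12\int_{Q_a}\big(|Du|^2-|Dv|^2\big)\le K\Big(F_k(t)-F_k(s)+\frac12\int_{Q_t\setminus Q_s}|Dv|^2\Big)+o(1).
\]
Divide $[a,b]$ into $m$ intervals $[s,t]$, add the $m$ inequalities, and let $k\to\infty$. The right sides telescope, so $m\int_{Q_a}(|Du|^2-|Dv|^2)$ is bounded above independently of $m$. Thus $\int_{Q_a}|Du|^2\le\int_{Q_a}|Dv|^2$.
\end{proof}

The continuum result we need is the following.

\begin{theorem}[\cite{Mo,SU1,SU2,LW,Li}]\label{th.cont}
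Let $N\ge3$, and let $u$ be a minimizing map from an open subset of $\R^d$ to $\Sp^{N-1}$. Then $u$ is smooth, hence real analytic, outside a relatively closed set $\Sing(u)$. This set is empty if $d<d_N$, and has Hausdorff dimension at most $d-d_N$ otherwise.
\end{theorem}

For $N=3$ see \cite{SU1}. For $N\ge4$ it is contained in \cite[Theorem 1.1]{Li}, since minimizing maps are stable and stationary.

\subsection{$\eps$-regularity via the spin current}\label{ss.eps}

For $v,w\in\R^N$, let $v\wedge w=(v^aw^b-v^bw^a)_{a<b}$, so that $|v\wedge w|^2=|v|^2|w|^2-(v\cdot w)^2$. Define the current, and its pairing with the gradient of a finitely supported $\phi:\Z^d\to\R$, by
\[
J_i(x):=\sigma(x)\wedge\sigma(x+e_i)=\sigma(x)\wedge\nabla_i\sigma(x),\qquad W(\phi):=\sum_i\langle\nabla_i\phi,J_i\rangle .
\]
Expanding both sides shows that
\begin{equation}\label{e.curl}
(\nabla_iJ_j-\nabla_jJ_i)(x)=\big(\sigma(x+e_i+e_j)-\sigma(x)\big)\wedge\big(\sigma(x+e_j)-\sigma(x+e_i)\big).
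\end{equation}

Fix $a<b$, and let $\sigma^\phi(x)$ be $\sigma(x)$ rotated by the angle $\phi(x)$ in the coordinate plane $(a,b)$. The energy of $\sigma^\phi$ on the edge $\{x,x+e_i\}$ is a function of $\nabla_i\phi(x)$. Its derivative at $0$ is $J_i^{ab}(x)$, and its second derivative is at most $1$. So if $\phi$ is supported in $\La_r^\circ$,
\begin{equation}\label{e.rot}
\DE_{\La_r}(\sigma^\phi)\le\DE_{\La_r}(\sigma)+W^{ab}(\phi)+\tfrac12\|\nabla\phi\|^2 .
\end{equation}
Replacing $\phi$ by $t\phi$ and optimizing over $t\in\R$ gives
\begin{equation}\label{e.WX}
|W^{ab}(\phi)|\le\sqrt{2X(r)}\,\|\nabla\phi\| .
\end{equation}

Fix a smooth radial function $\chi$ on $\R^d$, compactly supported in $\{|y|<\frac12\}$, with $\int\chi=1$. The averaged current $M(r)=(M_i(r))_{i\le d}$ is
\[
M_i(r):=r^{-d}\sum_x\chi(x/r)J_i(x).
\]
By Cauchy--Schwarz, $|M(r)|\le C_\chi\, g(r)$ for $r\ge2$.

\begin{lemma}\label{l.step}
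There is $C_0=C_0(d,N)$ with the following property. For each $\theta\in(0,\frac18)$ there is $\eps>0$ such that, if $\sigma$ is $(\eps,\xi)$-minimal in $\La_r$, $r\ge1/\eps$ and $rg(r)\le\eps$, then
\begin{equation}\label{e.step}
g(\theta r)\le C_0|M(r)|+C_0\theta\,g(r)+\xi/\eps .
\end{equation}
\end{lemma}

\begin{proof}
The value of $C_0$ is fixed at the end. Suppose that for some $\theta$ there are counterexamples $\sigma_k,r_k,\xi_k$ with $\eps_k\to0$. Write $g_k$ and $M^k$ for the values of $g(r_k)$ and $M(r_k)$ for $\sigma_k$. Since $g(\theta r)\le\theta^{-d/2}g(r)$, the failure of \eqref{e.step} forces $g_k>0$ and $\xi_k=o(g_k)$. Hence $X(r_k)=o(g_k^2r_k^d)$.

Let $a_k$ be the mean of $\sigma_k$ on $\La_{r_k}$ and put $v_k=(\sigma_k-a_k)/(r_kg_k)$. Then $r_k^{2-d}\DE_{\La_{r_k}}(v_k)=1$. By the Poincar\'e inequality and (R), we may assume that $v_k^{[r_k]}\to v$ in $L^2_{\rm loc}(Q_1)$, where $\int_{Q_1}|Dv|^2\le2$, and that $a_k\to\nu$. As $r_kg_k\to0$, we have $\sigma_k^{[r_k]}\to\nu$ in $L^2_{\rm loc}$. So $|\nu|=1$ and, weakly in $L^2_{\rm loc}(Q_1)$,
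\[
g_k^{-1}J_i^{[r_k]}\rightharpoonup\nu\wedge\p_iv,\qquad g_k^{-1}(\sigma_k\cdot\nabla_i\sigma_k)^{[r_k]}\rightharpoonup\nu\cdot\p_iv .
\]
Since $\sigma_k\cdot\nabla_i\sigma_k=-\frac12|\nabla_i\sigma_k|^2$, the second sequence is $O(g_k)=o(1)$ in $L^1_{\rm loc}$. Thus $\nu\cdot\p_iv=0$.

For $\varphi\in C_c^\infty(Q_1)$, \eqref{e.WX} gives $W(\varphi(\cdot/r_k))=o(g_kr_k^{d-1})$. In the limit, $\sum_i\int\p_i\varphi\;\nu\wedge\p_iv=0$. So $\nu\wedge\Delta_\R v$ and $\nu\cdot\Delta_\R v$ both vanish, and $v$ is harmonic. Since $\chi$ is radial, the mean value property gives
\[
|M^k|/g_k\longrightarrow|Dv(0)| .
\]
Interior estimates give $|v-v(0)|\le C\theta(|Dv(0)|+\theta)$ on $Q_{2\theta}$. Apply Lemma \ref{l.Cacc} with radii $\theta r_k$, $2\theta r_k$ and $a=a_k+r_kg_kv(0)$. We obtain
\[
\limsup_k\frac{g(\theta r_k)^2}{g_k^2}\le\frac C{\theta^{d+2}}\int_{Q_{2\theta}}|v-v(0)|^2\le C_1^2\big(|Dv(0)|+\theta\big)^2,
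\]
where $C_1=C_1(d,N)>0$. With $C_0=2C_1$, this shows that \eqref{e.step} holds for large $k$, a contradiction.
\end{proof}

From now on we fix $\theta\in(0,\frac18)$ such that
\begin{equation}\label{e.theta}
C_0\theta\le\tfrac14,\qquad \theta\,C_0(C_\chi+\theta)\le\tfrac12,
\end{equation}
together with the corresponding $\eps$. The function $\theta^{-d}\chi(\cdot/\theta)-\chi$ is radial and has integral zero. By Newton's theorem it equals $\Delta_\R\Phi$ for a smooth $\Phi$ compactly supported in $\{|y|<\frac12\}$. For $r\ge10$, define on $\Z^d$
\[
\Phi_r(x):=r^{2-d}\Phi(x/r),\qquad\phi_{r,i}:=\nabla_i^*\Phi_r .
\]
Then $\phi_{r,i}$ is supported in $\La_r^\circ$, and
\begin{equation}\label{e.phi}
\|\nabla\phi_{r,i}\|^2\le Cr^{-d}.
\end{equation}

\begin{lemma}\label{l.drift}
For every configuration and every $r\ge10$,
\[
|M_i(\theta r)-M_i(r)|\le|W(\phi_{r,i})|+C\big(rg(r)+r^{-2}\big)g(r).
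\]
\end{lemma}

\begin{proof}
By Taylor's formula, $\Delta\Phi_r(x)=r^{-d}(\Delta_\R\Phi)(x/r)+O(r^{-d-2})$, and the error is supported in $\La_{r/2+1}$. Hence
\[
M_i(\theta r)-M_i(r)=\langle\Delta\Phi_r,J_i\rangle+O(r^{-2}g(r)).
\]
Summation by parts gives
\[
\langle\Delta\Phi_r,J_i\rangle=-\sum_j\langle\nabla_j\Phi_r,\nabla_jJ_i\rangle=-W(\phi_{r,i})+\sum_j\langle\nabla_j\Phi_r,\nabla_iJ_j-\nabla_jJ_i\rangle .
\]
By \eqref{e.curl} and $|\nabla_j\Phi_r|\le Cr^{1-d}$, the last sum has norm at most $Cr^{1-d}H(r)=Crg(r)^2$.
\end{proof}

Let $\mathcal R:=\{\theta^{-j}:j=0,1,2,\dots\}$.

\begin{definition}
Let $R\ge1$ and $\eta\ge0$, and put $\xi=\eta/R$. We call $\sigma$ \emph{$\eta$-good in $\La_R$} if it is $(\eta,\xi)$-minimal in $\La_R$ and
\[
|W(\phi_{r,i})|\le\xi\,r^{-1/2}\qquad\text{for all }i\le d\text{ and }r\in\mathcal R\cap[10,R].
\]
It is $\eta$-good in $\La_R(x)$ if $\sigma(x+\cdot)$ is $\eta$-good in $\La_R$.
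\end{definition}

This property persists when $R$ decreases or $\eta$ increases. By \eqref{e.WX}, harmonic maps are $0$-good.

\begin{proposition}[$\eps$-regularity]\label{pr.eps}
There is $\eps_1=\eps_1(d,N)>0$ such that, if $\sigma$ is $\eps_1$-good in $\La_R$ and $Rg(R)\le\eps_1$, then $\Gamma(0)\le C/R$.
\end{proposition}

\begin{proof}
We will choose $L\ge\max(10,1/\eps)$ large and $\eps_1\le\eps$ small. Until they are chosen, the constants $C$ do not depend on them. Let $r_0$ be the largest element of $\mathcal R\cap[1,R]$. If $r_0<L$, then $\Gamma(0)\le\Gamma_{\max}L/(\theta R)$. Otherwise, let $r_j=\theta^jr_0$ and let $\ell\ge1$ be the first index with $r_\ell<L$. Put $g_j=g(r_j)$, $b_j=r_jg_j$ and $\xi=\eps_1/R$. Note that $g_0\le C\xi$ and $b_0\le C\eps_1$.

\smallskip
\noindent\textbf{Step 1: the rescaled energy decays.}
If $j<\ell$ and $b_j\le\eps$, then \eqref{e.step} and \eqref{e.theta} give
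\[
b_{j+1}\le\tfrac12b_j+\theta^j\eps_1/\eps .
\]
Since $2\theta<1$, induction shows that, for $\eps_1$ small, $b_j\le C\eps_12^{-j}\le\eps$ for all $j\le\ell$.

\smallskip
\noindent\textbf{Step 2: the energy density stays bounded.}
Let $G=\max_{j\le\ell}g_j$. By Lemma \ref{l.drift} and Step 1, for $j<\ell$,
\[
|M(r_j)|\le C_\chi g_0+C\sum_{k<j}\Big(\xi r_k^{-1/2}+(b_k+r_k^{-2})G\Big)\le C\xi+C(\eps_1+L^{-2})G .
\]
Inserting this into \eqref{e.step} yields
\[
g_{j+1}\le C\xi+\big(\tfrac14+C(\eps_1+L^{-2})\big)G .
\]
Choose $L$ and $\eps_1$ so that the coefficient of $G$ is at most $\frac12$. Then $G\le C\xi$. Finally $1\le r_\ell<L$, so $\Gamma(0)\le H(r_\ell)^{1/2}\le L^{d/2}G\le C/R$.
\end{proof}

\subsection{Proof of Lipschitz regularity when $d<d_N$}\label{ss.Lip}

The next lemma carries regularity from the scaling limit back to the lattice. We write $\Gamma_k$ for the function $\Gamma$ of $\sigma_k$.

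\begin{lemma}\label{l.reg}
Let $r_k\to\infty$, $\eta_k\to0$, $x_k/r_k\to y$ and $\rho_0>0$. Suppose that $\sigma_k$ is $\eta_k$-good in $\La_{\rho_0r_k}(x_k)$, and that near $y$ the maps $\sigma_k^{[r_k]}$ converge in $L^2$ to a continuous map $u$. Then $\sup_kr_k\Gamma_k(x_k)<\infty$.
\end{lemma}

\begin{proof}
For small $\rho>0$, Lemma \ref{l.Cacc} with $a=u(y)$ gives
\[
\limsup_k\,(\rho r_k)^{2-d}\,\DE_{\La_{\rho r_k}(x_k)}(\sigma_k)\le C\rho^{-d}\int_{y+Q_{2\rho}}|u-u(y)|^2 .
\]
Fix $\rho$ so that the right side is less than $\eps_1^2$. For large $k$, Proposition \ref{pr.eps} gives $\Gamma_k(x_k)\le C/(\rho r_k)$.
\end{proof}

\begin{proposition}\label{pr.Lip}
Let $d<d_N$. There is $\eta=\eta(d,N)\in(0,1)$ such that $\Gamma(x)\le C/R$ whenever $\sigma$ is $\eta$-good in $\La_R(x)$.
\end{proposition}

\begin{proof}
Otherwise there are $\sigma_k$ which are $\frac1k$-good in $\La_{r_k}$ and have $r_k\Gamma_k(0)\ge k$. In particular $r_k\to\infty$. By Lemma \ref{l.lim}, a subsequence has a minimizing scaling limit, which is continuous by Theorem \ref{th.cont}. This contradicts Lemma \ref{l.reg}.
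\end{proof}

\begin{proof}[Proof of Theorem \ref{th.Lip}]
Proposition \ref{pr.Lip} gives $\Gamma(z)\le C/\dist(z,\p\La_n)$ for all $z\in\La_n^\circ$. Let $R=\dist(x,\p\La_n)$. If $\dist(x,y)\le R/2$, sum this bound along a shortest lattice path from $x$ to $y$; such a path stays in $\La_{R/2}(x)$. Otherwise use $|\sigma(x)-\sigma(y)|\le2$.
\end{proof}

\subsection{Counting large gradients when $d\ge d_N$}\label{ss.Lp}

\begin{proposition}\label{pr.count}
Let $d\ge d_N$ and $0<q<d_N$. There are $\eta\in(0,1)$ and $C$, depending on $d,N,q$, such that for every configuration, all $1\le R\le n$ and all $\delta>0$, the set
\[
B=\{x\in\La_n:\ \Gamma(x)\ge\delta\text{ and $\sigma$ is $\eta$-good in }\La_R(x)\}
\]
has at most $Cn^d(R\delta)^{-q}$ elements.
\end{proposition}

\begin{proof}
Put $s=d-q$, so that $s>d-d_N\ge0$.

\smallskip
\noindent\textbf{Step 1: one scale.}
We claim that the following holds for all small $\eta$. Let $r\ge1$ and $x_0\in A\subset\La_{r/2}(x_0)$. Suppose that for each $x\in A$, $\sigma$ is $\eta$-good in $\La_r(x)$ and $r\Gamma(x)\ge1/\eta$. Then $A$ is covered by finitely many boxes $\La_{t_i/2}(z_i)$ with
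\[
z_i\in A,\qquad\eta r\le t_i\le r/2,\qquad\sum_it_i^s\le r^s .
\]

Suppose not, and take counterexamples $\sigma_k,r_k,A_k$ with $x_0=0$ and $\eta_k\to0$. Then $r_k\to\infty$, and by Lemma \ref{l.lim} we may assume that there is a minimizing limit $u$ on $Q_1$. By Theorem \ref{th.cont}, the compact set $\Sing(u)\cap\overline{Q}_{1/2}$ has zero $s$-dimensional Hausdorff measure. Cover it by finitely many open cubes $y_i+Q_{\rho_i}$ with $\sum_i(4\rho_i)^s\le2^{-s}$.

For large $k$ these cubes cover $A_k/r_k$. Indeed, otherwise a subsequence of points $x_k/r_k$, with $x_k\in A_k$, would converge to a regular point of $u$, contrary to Lemma \ref{l.reg}. In each cube which meets $A_k/r_k$, choose a point $z_i/r_k$ of that set and put $t_i=4\rho_ir_k$. For large $k$ this gives a covering as claimed, a contradiction.

\smallskip
\noindent\textbf{Step 2: iteration.}
Fix such an $\eta\le1/\Gamma_{\max}$. We may assume $\delta\le\Gamma_{\max}$ and $R\ge1/(\eta\delta)$, since otherwise the result is trivial. Cover $B$ by at most $C(n/R)^d$ boxes $\La_{R/2}(x)$ with $x\in B$. Whenever the cover contains a box $\La_{r/2}(x)$ with $r\ge1/(\eta\delta)$, replace it by the boxes which Step 1 provides for $A=B\cap\La_{r/2}(x)$.

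Each replacement at least halves the radius, so the procedure stops. The final boxes $\La_{t_i/2}(z_i)$ satisfy $1/\delta\le t_i<1/(\eta\delta)$ and $\sum_it_i^s\le C(n/R)^dR^s$. Therefore
\[
|B|\le C\sum_it_i^d\le C\delta^{-q}\sum_it_i^s\le Cn^d(R\delta)^{-q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th.Lp}]
For $d<d_N$ it follows from Theorem \ref{th.Lip}. Otherwise take $q\in(p,d_N)$ and $R=n/2$ in Proposition \ref{pr.count}. At most $Cn^d\min(1,(n\delta)^{-q})$ points of $\La_{n/2}$ have $\Gamma\ge\delta$. Integrate this against $p\delta^{p-1}d\delta$.
\end{proof}

\section{Positive temperature}\label{s.T}

Write $\Pb=\Pb^{\bar\sigma}_{\La_n,\beta}$ and let $N\ge3$. We show that a typical configuration is good on all scales well below $\sqrt\beta$.

The following identity is used here and in Section \ref{s.Ex}. Let $\sigma^0$ and $\tau$ be sphere-valued maps on a box $\La$ which agree on $\p\La$. Let $w=\tau-\sigma^0$, extended by zero, and suppose that $-\Delta\sigma^0=V\sigma^0+F$ on $\La^\circ$ with $V$ scalar. Since $\sigma^0\cdot w=-\frac12|w|^2$, expanding the square gives
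\begin{equation}\label{e.id}
2\,\DE_\La(\tau)-2\,\DE_\La(\sigma^0)=\|\nabla w\|^2-\sum_xV(x)|w(x)|^2+2\langle F,w\rangle .
\end{equation}

\subsection{Typical configurations are good}

\begin{lemma}\label{l.good}
For $\eta\in(0,1)$ there are $c,C>0$, depending on $d,N,\eta$, such that if $R\ge1$ and $\La_R(x)\subset\La_n$, then
\[
\Pb\big[\sigma\text{ is not $\eta$-good in }\La_R(x)\big]\le C\exp(-c\beta/R^2).
\]
\end{lemma}

\begin{proof}
Take $x$ as the origin. Put $\xi=\eta/R$ and $T=\beta\xi^2$. We may assume that $T$ is large in terms of $d,N,\eta$.

\smallskip
\noindent\textbf{Step 1: almost minimality.}
For the uniform probability measure on $\Sp^{N-1}$ and any unit vector $\nu$, set
\[
I(b):=\int e^{-b|z-\nu|^2/2}\,dz\asymp(1+b)^{-(N-1)/2},\qquad b\ge0 .
\]
Fix an integer $1\le r\le R$ and condition on the spins outside $\La_r^\circ$. Let $Z$ be the conditional partition function, $\sigma^0$ a harmonic map with the given values on $\p\La_r$, and $H_0$ its energy. The Euler--Lagrange equation is $-\Delta\sigma^0=V\sigma^0$, with $V(y)=\sum_{y'\sim y}(1-\sigma^0(y)\cdot\sigma^0(y'))\ge0$. So \eqref{e.id} gives $\DE_{\La_r}(\tau)\le H_0+2d\|\tau-\sigma^0\|^2$, and
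\[
Z\ge e^{-\beta H_0}I(4d\beta)^{|\La_r^\circ|}.
\]
Next, keep only the edges $\{y,y+e_1\}$ with $y\in\La_r^\circ$, and integrate the spins in order of increasing first coordinate. This gives
\[
\int e^{-\eta\beta\,\DE_{\La_r}(\tau)}\,d\tau\le I(\eta\beta)^{|\La_r^\circ|}.
\]
Since $X(r)=H(r)-H_0$, these two bounds imply
\[
\E\big[e^{\beta(X(r)-\eta H(r))}\big]\le\Big(\frac{I(\eta\beta)}{I(4d\beta)}\Big)^{|\La_r^\circ|}\le e^{Cr^d},
\]
uniformly in $\beta$. Thus $X(r)>\eta H(r)+\xi^2r^d$ has probability at most $e^{-(T-C)r^d}$. The sum over $r\ge1$ is at most $Ce^{-T}$.

\smallskip
\noindent\textbf{Step 2: the current.}
We use a spin rotation of Mermin--Wagner type \cite{Me}. If $\phi$ is supported in $\La_R^\circ$, the map $\sigma\mapsto\sigma^\phi$ preserves the product of uniform measures and the boundary condition. By \eqref{e.rot},
\[
1=\E\big[e^{-\beta(\DE_{\La_R}(\sigma^\phi)-\DE_{\La_R}(\sigma))}\big]\ge e^{-\beta\|\nabla\phi\|^2/2}\,\E\big[e^{-\beta W^{ab}(\phi)}\big].
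\]
Applying this to all real multiples of $\phi$ gives
\[
\Pb\big[|W^{ab}(\phi)|>s\big]\le2\exp\Big(-\frac{\beta s^2}{2\|\nabla\phi\|^2}\Big).
\]
By \eqref{e.phi}, the event $|W(\phi_{r,i})|>\xi r^{-1/2}$ has probability at most $C\exp(-cTr^{d-1})$. Since $d\ge2$, the sum over $i$ and $r\in\mathcal R\cap[10,R]$ is at most $Ce^{-cT}$.
\end{proof}

\subsection{Proof of Theorem \ref{th.T}}

(i) Let $R=\min(\dist(x,\p\La_n),\sqrt\beta/t)$. If $R\ge1$, Proposition \ref{pr.Lip} and Lemma \ref{l.good} give
\[
\Pb[\Gamma(x)>C/R]\le Ce^{-ct^2}.
\]
If $R<1$, the event is empty once $C\ge\Gamma_{\max}$. Replacing $t$ by $t/C$ proves (i).

(ii) For $d<d_N$, integrate (i). For $d\ge d_N$, choose $q<d_N$ and $\gamma\in(0,1)$ with $q(1-\gamma)>p$, and put $\omega=2/n+\beta^{-1/2}$. It suffices to show that for all $\lambda\ge1$,
\begin{equation}\label{e.tail}
n^{-d}\sum_{x\in\La_{n/2}}\Pb[\Gamma(x)\ge\lambda\omega]\le C\lambda^{-q(1-\gamma)}.
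\end{equation}
Let $R=\lambda^{-\gamma}/\omega$, so that $R\le n/2$ and $\beta/R^2\ge\lambda^{2\gamma}$. If $R\ge1$, Proposition \ref{pr.count} and Lemma \ref{l.good} bound the left side of \eqref{e.tail} by
\[
C\lambda^{-q(1-\gamma)}+C\exp(-c\lambda^{2\gamma}).
\]
If $R<1$, then $\lambda\omega>\lambda^{1-\gamma}$. The left side of \eqref{e.tail} then vanishes unless $\lambda^{1-\gamma}\le\Gamma_{\max}$, in which case the inequality is trivial. \qed

\begin{remark}\label{r.opt}
Both terms in (i) are needed. The map $\sigma^0(x)=(\cos\frac{x_1}n,\sin\frac{x_1}n,0,\dots,0)$ solves $-\Delta\sigma^0=V\sigma^0$ with $V=2(1-\cos\frac1n)$. This is less than the lowest Dirichlet eigenvalue $2d(1-\cos\frac\pi{2n})$ of $\La_n^\circ$. By \eqref{e.id}, $\sigma^0$ is the unique harmonic map with its boundary values, and its gradient is of order $1/n$.

For $\beta\ge1$, the conditional density of one spin given all the others is at most $1/I(2d\beta)\le C\beta^{(N-1)/2}$. So $\Pb[\,|\nabla_e\sigma|\le t/\sqrt\beta\,]\le Ct^{N-1}$ for every edge with an endpoint in $\La_n^\circ$.
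\end{remark}

\section{Non-trivial harmonic maps when $d\ge d_N$}\label{s.Ex}

We first note that a harmonic map in a box of $\Z^{d'}$ remains harmonic when extended to the box of $\Z^d$, $d>d'$, as a constant in the extra variables. Indeed, a competitor has at least as much energy on each $d'$-dimensional slice, and its other edges contribute a non-negative amount. The same holds for global harmonic maps.

Let $h(y)=y/|y|$ be the hedgehog, with $h(0)=e_1$. When $N>d$ we view $\Sp^{d-1}$ as a great subsphere of $\Sp^{N-1}$.

\begin{lemma}\label{l.hedge}
Let $N\ge3$ and $d=d_N$. Along some sequence $n\to\infty$, there are harmonic maps $\sigma_n$ in $\La_n$ such that
\begin{enumerate}
\item[(a)] $\sigma_n^{[n]}\to h$ in $L^2_{\rm loc}(Q_1)$;
\item[(b)] for some $x_n\in\La_{n/2}$, the maps $\sigma_n(x_n+\cdot)$ converge pointwise to a non-constant map.
\end{enumerate}
\end{lemma}

A pointwise limit of harmonic maps in boxes exhausting $\Z^d$ is a global harmonic map. So (b) proves Proposition \ref{pr.Ex} for $N\ge3$. If the bound of Theorem \ref{th.Lp} held with $p=d_N$ in some dimension $d\ge d_N$, it would hold in dimension $d_N$, by the extension above. Then (a) would give $Dh\in L^{d_N}(Q_{1/4})$, which is false. This completes the proof of Theorem \ref{th.Lp}, once the lemma is proved.

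\subsection{The case $3\le d=N\le6$}

Let $\sigma_n$ be a harmonic map in $\La_n$ equal to $h$ on $\p\La_n$, extended by $h$ outside. Since $|\nabla_ih(x)|\le C/(1+|x|)$ and $d\ge3$, convergence of Riemann sums gives
\[
n^{2-d}\DE_{\La_{2n}}(\sigma_n)\le n^{2-d}\DE_{\La_{2n}}(h)\longrightarrow\frac12\int_{Q_2}|Dh|^2 .
\]
By (R), a subsequence has a scaling limit $u\in H^1_{\rm loc}(\R^d;\Sp^{d-1})$ with $u=h$ outside $Q_1$ and $\int_{Q_2}|Du|^2\le\int_{Q_2}|Dh|^2$. The map $h:\R^d\to\Sp^{d-1}$ is minimizing for $d\ge3$ \cite{BCL,Lin}, so $u$ is minimizing too. By Theorem \ref{th.cont}, $u$ and $h$ are real analytic outside a closed set of codimension at least $3$. The complement of this set is connected, so $u=h$. This proves (a).

Apply Lemma \ref{l.reg} along arbitrary sequences of points of $\La_{3n/4}\setminus\La_{n/4}$. It shows that $n\Gamma_n$ is bounded on this set, uniformly in $n$. Together with (a), this gives $\sigma_n-h\to0$ uniformly on $\p\La_{n/2}$.

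For large $n$, the multilinear interpolation $\tilde\sigma_n$ therefore satisfies $\tilde\sigma_n(y)\cdot y>0$ on the boundary of the convex hull of $\La_{n/2}$. By Brouwer's theorem it has a zero inside. Thus $0$ is a convex combination of the spins of one unit cell, and two of these spins have non-positive scalar product. Some edge of that cell then has $|\nabla_e\sigma_n|\ge\sqrt2/d$. Take an endpoint of this edge as $x_n$ and pass to a subsequence. This proves (b). \qed

\subsection{The case $d=7$ and $N\ge7$}

For $N\ge8$ there is no topological obstruction, and we must exclude that the singularity is smoothed out at some scale between $1$ and $n$. Following J\"ager and Kaul \cite{JK}, we use Hardy's inequality, whose constant $\frac{25}4$ exceeds $d-1=6$. The hedgehog does not solve the lattice equation accurately enough for this argument, so we first correct it.

\smallskip
\noindent\textbf{Step 1: an approximate solution.}
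Let $r=|x|$ and
\[
P=r^{-4}\sum_ix_i^4,\qquad Y=r^{-1}DP,\qquad U=h-\tfrac5{128}\,Y,\qquad\sigma^0=U/|U|,
\]
with $\sigma^0(0)=e_1$. The field $Y$ is homogeneous of degree $-2$ and orthogonal to $h$. We claim that on $\Z^7$,
\begin{equation}\label{e.approx}
-\Delta\sigma^0=V\sigma^0+F,\qquad V=6r^{-2}+O(r^{-4}),\quad F=O(r^{-6})\quad\text{as }r\to\infty .
\end{equation}

Write $\equiv$ for equality modulo fields $\lambda h$, with $\lambda$ scalar and homogeneous of degree $-4$. We have $h=Dr$, $\Delta_\R h=-6r^{-2}h$ and
\[
\p_i^4r=-3r^{-3}+18x_i^2r^{-5}-15x_i^4r^{-7},\qquad\sum_i\p_i^4r=-(3+15P)\,r^{-3}.
\]
Taylor's formula thus gives
\[
(\Delta+6r^{-2})h=\tfrac1{12}\sum_i\p_i^4h+O(r^{-6})\equiv-\tfrac54\,r^{-3}DP+O(r^{-6}).
\]
Next, $\Delta_\R P=(12-36P)r^{-2}$, $\Delta_\R r^{-1}=-4r^{-3}$ and $\p_rDP=-r^{-1}DP$. So $\Delta_\R Y\equiv(-36+2-4)\,r^{-3}DP$, and
\[
(\Delta+6r^{-2})Y\equiv-32\,r^{-3}DP+O(r^{-6}).
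\]
As $\frac5{128}\cdot32=\frac54$, we obtain $(\Delta+6r^{-2})U=\lambda h+O(r^{-6})$ with $\lambda=O(r^{-4})$.

Since $|U|^2=1+(\frac5{128})^2|Y|^2$, the difference $\sigma^0-U$ is $O(r^{-4})$ and its second derivatives are $O(r^{-6})$. Also $h=\sigma^0+O(r^{-2})$. This proves \eqref{e.approx}, with $V=6r^{-2}-\lambda$ off the origin and $V(0)=0$.

\smallskip
\noindent\textbf{Step 2: minimizers stay close to it.}
Let $\sigma_n$ be a harmonic map in $\La_n$ equal to $\sigma^0$ on $\p\La_n$. Let $w=\sigma_n-\sigma^0$, extended by zero. For any positive function $f$, summing
\[
2w(x)\cdot w(y)\le\frac{f(y)}{f(x)}|w(x)|^2+\frac{f(x)}{f(y)}|w(y)|^2
\]
over the edges gives $\|\nabla w\|^2\ge\sum(-\Delta f/f)|w|^2$. Take $f=(1+r^2)^{-5/4}$, for which $-\Delta f/f=\frac{25}4r^{-2}+O(r^{-4})$. Then $-\Delta f/f-V\ge\frac15(1+r)^{-2}$ outside a fixed finite set. On that set we use $|w|\le2$.

Put $S=\sum(1+r)^{-2}|w|^2$. By minimality and \eqref{e.id},
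\[
\tfrac15S\le C+2|\langle F,w\rangle|\le C+2\|(1+r)F\|\sqrt S .
\]
The norm $\|(1+r)F\|$ is finite, because $\sum_{\Z^7}(1+r)^{-10}<\infty$. Hence
\begin{equation}\label{e.close}
\sum_{x\in\La_n}\frac{|\sigma_n(x)-\sigma^0(x)|^2}{(1+|x|)^2}\le C\qquad\text{uniformly in }n .
\end{equation}
This implies (a). By Fatou's lemma, every pointwise subsequential limit of $\sigma_n$ satisfies \eqref{e.close} with the sum over $\Z^7$. No constant map does, so (b) holds with $x_n=0$. \qed

\subsection{Spin waves when $N=2$}

\begin{proof}[Proof of Proposition \ref{pr.XY}]
It suffices to treat $d=2$. Let $\sigma(x)=e^{\mathrm ikx_1}$ with $|k|\le\frac1{10}$. Write a competitor as $\sigma w$, where $w:\Z^2\to\Sp^1\subset\mathbb C$ equals $1$ outside $\La_n^\circ$. Let $\vartheta_j(x)\in(-\pi,\pi]$ be the argument of $w(x+e_j)/w(x)$. Using $1-\cos t\ge2t^2/\pi^2$ and $|\sin t-t|\le t^2/2$ on $[-\pi,\pi]$, we get
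\begin{align*}
\DE_{\La_n}(\sigma w)-\DE_{\La_n}(\sigma)&=\sum_x\big[\cos k\,(1-\cos\vartheta_1)+\sin k\,\sin\vartheta_1+1-\cos\vartheta_2\big]\\
&\ge\tfrac1{10}\|\vartheta\|^2-|k|\,\Big|\sum_x\vartheta_1(x)\Big| .
\end{align*}
So it is enough to show that
\begin{equation}\label{e.dipole}
\frac{\log n}n\,\Big|\sum_x\vartheta_1(x)\Big|\le C\|\vartheta\|^2 .
\end{equation}

The vorticity $m=(\nabla_1\vartheta_2-\nabla_2\vartheta_1)/2\pi$ is integer valued and supported in $\La_n$. Summation by parts gives $2\pi\sum_xx_2\,m(x)=\sum_x\vartheta_1(x)$. We decompose its Coulomb energy over discs, as Fefferman and de la Llave do in \cite{FL}. For $y\in\R^2$ and $1\le s\le n$, let $m_s(y)=\sum_{|x-y|<s}m(x)$. This is an integer, and it vanishes if $|y_2|>2n$. Therefore
\[
\int m_s^2\ge\int|m_s|\ge\frac1{2n}\Big|\int y_2\,m_s(y)\,dy\Big|=\frac{s^2}{4n}\Big|\sum_x\vartheta_1(x)\Big| .
\]
So the left side of \eqref{e.dipole} is at most $4\int_1^ns^{-3}\int m_s^2\,dy\,ds$.

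The Fourier transform of the indicator of a disc of radius $s$ is bounded by $Cs^2(1+s|\zeta|)^{-3/2}$, and
\[
\int_1^\infty\frac{s\,ds}{(1+s|\zeta|)^3}\le\frac1{|\zeta|^2(1+|\zeta|)} .
\]
The Fourier series of $m$ and $\vartheta$ are periodic and satisfy $|\hat m(\zeta)|\le C\min(|\zeta|,1)|\hat\vartheta(\zeta)|$. By Plancherel's theorem,
\[
\int_1^n\frac{ds}{s^3}\int m_s^2\le C\int_{\R^2}\frac{|\hat\vartheta(\zeta)|^2}{(1+|\zeta|)^3}\,d\zeta\le C\|\vartheta\|^2 .
\]
This proves \eqref{e.dipole}. In dimension $d$ we have $\DE_{\La_{n/2}}(\sigma)\asymp k^2n^d$. For $k=c\,n^{-1}\log n$ this matches the upper bound $Cn^{d-2}\log^2n$ of \cite[Theorem 1.5]{GM}.
\end{proof}

\section{Open problems}

\begin{OP}
Does Proposition \ref{pr.count} hold for harmonic maps at the endpoint $q=d_N$? For $N=3$ this would be the lattice version of the weak $L^3$ estimate of Naber and Valtorta \cite{NV}.
\end{OP}

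\begin{OP}
When $d\ge d_N$, thermal fluctuations may or may not delocalize the defects of Section \ref{s.Ex}. For which such $(d,N)$ does the infinite volume statement of Corollary \ref{c.T} remain true?
\end{OP}

\end{document}
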